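\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{{\cal C}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cN}{{\cal N}}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\head}[1]{\medskip\noindent{\it #1}}

\begin{document}

\begin{center}
{\Large\bf Wandzura-Wilczek relations to all twists\\
for two-photon amplitudes with a real photon}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The kinematical power corrections to deeply virtual Compton scattering and to
$\gamma^*\gamma\to\pi\pi$, known so far up to twist six, are summed to all
twists. Two special conformal generators act within the states of a real photon
of given helicity, and we solve their Ward identities. This gives the
contribution of each vector or axial twist-2 operator to all helicity
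amplitudes, for any target and any anomalous dimension, up to terms proportional
to the $\beta$-function. In the Born approximation one hypergeometric function
describes all amplitudes, every twist involves at most dilogarithms, and the
twist expansion for $\gamma^*\gamma\to\pi\pi$ converges in the whole physical
region.
\end{abstract}

\head{Introduction.}
Part of the power corrections to Deeply Virtual Compton Scattering (DVCS) and to
$\gamma^*\gamma\to\pi\pi$ is fixed by the twist-2 distributions. At order $1/Q$
this is the Wandzura-Wilczek (WW) approximation \cite{BM00,KPST,KM01}. Anikin
and Teryaev \cite{AT} derived it from the equations of motion and the
independence of the amplitude of the light-cone direction.

Braun and Manashov \cite{BrM} extended the notion beyond twist 3: the
kinematical part of an amplitude is the contribution of the twist-2 conformal
operators and of all their total derivatives. The twist-4 terms were found for
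DVCS in \cite{BMP} and for meson pairs in \cite{LPS}. The mass corrections due
to trace subtractions alone had been resummed in \cite{BM01}. Braun, Ji and
Manashov constructed the all-twist operator product expansion (OPE) in
coordinate space \cite{BJM20}. From it they calculated the Born helicity
amplitudes up to twist 6 for scalar \cite{BJM22} and nucleon \cite{BJM25}
targets. They also showed that, at Born level, infrared divergences cancel and
the singularities of the coefficient functions do not grow at any power
\cite{BJM22}. Twist 6 remains the best available accuracy for the amplitudes
(see the reviews \cite{Rev}). Radiative corrections to the power-suppressed
kinematical amplitudes have, to our knowledge, been calculated only at twist 3
\cite{KM03}.

Here we obtain the helicity amplitudes to all twists in closed form. As in
\cite{AT}, we turn a symmetry into differential equations and solve them. The
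solution for arbitrary anomalous dimensions and deep inelastic scattering (DIS)
coefficients is given by (\ref{sol}) and (\ref{main}). Its Born limit is
(\ref{born}), (\ref{rho}).

Several tools are borrowed. Conformal Ward identities in momentum space were
developed in \cite{mom}. The representation of conformal structures by integrals
over anti-de Sitter (AdS) space is standard \cite{AdS,HKLL}, and holographic
Compton amplitudes were related to the conformal OPE in \cite{holo}. We use it
only as an integral representation, with no dynamical assumption. The expansion
in conformal and rotational partial waves goes back to \cite{Pol}.

\head{Kinematical part of the amplitude.}
Consider
\begin{equation}
T(e)=i\,e_\mu\eps_\nu\int d^4x\,e^{ikx}
\langle f|T\,j^\nu(x)j^\mu(0)|i\rangle .
\end{equation}
The photon $(k,\eps)$ is outgoing, the virtual photon $(q,e)$ is incoming, and
$P=q-k$ is the momentum given to the hadrons. We put
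\begin{equation}
Q^2=-q^2,\qquad s=P^2,\qquad w=2kP,\qquad v=-s/w .
\end{equation}
At $k^2=0$ one has $v=s/(Q^2+s)$. In DVCS $s=t$. In
$\gamma^*\gamma\to\pi\pi$ the real photon has momentum $q'=-k$.

Let $O_N$ be a symmetric traceless twist-2 conformal operator of spin $N$,
vector for even $N$ and axial for odd $N$. We denote its anomalous dimension by
$2g\ge0$ and write
\begin{equation}
\Delta=N+2+2g,\qquad j=N+1+g,\qquad \lambda=N(N+1).
\end{equation}
At Born level
$O_N(n)=\sum_q e_q^2\,\bar\psi\hat n(\gamma_5)(inD)^{N-1}\psi$ plus total
derivatives, where $n^2=0$. The contribution of $O_N$ and its derivatives to $T$
is encoded in a polynomial $\cC(k,P,n)$ of degree $N$ in a complex null vector
$n$. It is the value of $T$ when $\langle O_N^{\mu_1\ldots\mu_N}(x)\rangle$ is
replaced by $n^{\mu_1}\cdots n^{\mu_N}e^{iPx}$. We abbreviate $a=nk$ and $p=nP$.

We work in the conformal limit, as in \cite{BJM20}. It gives the kinematical
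part in QCD exactly at Born level, and up to terms proportional to the
$\beta$-function beyond it. For $k^2<0$ the function $\cC$ is a power series in
$P$. It is conformally covariant, transverse, parity conserving and symmetric
under exchange of the photons. At $P=0$, $ek=\eps k=0$ it reduces to the DIS
expression
\begin{equation}\label{fw}
\cC=\frac{2^Na^{N-2}}{(Q^2)^{j-1}}\times
\begin{cases}
-C_1a^2(e\eps)+C_2Q^2(en)(\eps n), & N\ \text{even},\\
i\tilde C\,a\,[nke\eps], & N\ \text{odd}.
\end{cases}
\end{equation}
The square bracket is the contraction with the Levi-Civita tensor, and the
renormalization scale is set to one. At Born level $g=0$ and
$C_1=C_2=\tilde C=1$, which fixes our sign of $\gamma_5$. In the singlet channel
$O_N$ is either eigenoperator of the mixing matrix.

These properties determine $\cC$. Under the special conformal transformation
$\delta x=2(bx)x-x^2b$, the wave $n\cdots n\,e^{iPx}$ changes by the action of
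$iK_b$, where
\begin{equation}\label{K}
K_b=(bP)\partial^2-2(P\partial+\Delta)(b\partial)
+2(bn)(\partial\partial_n)-2(n\partial)(b\partial_n),
\quad \partial=\frac{\partial}{\partial P}.
\end{equation}
The current at the origin does not change, so
\begin{equation}\label{WI}
(K_b+K_b^\gamma)\,\cC=0,
\end{equation}
where $K_b^\gamma$ acts on $(k,\eps)$ only. Take two solutions with the same
forward limit. The term of lowest order in $P$ in their difference is
annihilated by all $K_b$, so it describes a derivative of $O_N$ which is itself
primary. By the representation theory of the conformal group \cite{Mack}, there
is no such derivative for $g>0$, and for $g=0$ the only one is the divergence of
$O_N$. In the latter case the lowest term is $p$ times a structure (\ref{fw}) of
the same parity with $N$ replaced by $N-1$. This is odd under $k\to-k$,
$e\leftrightarrow\eps$, and is excluded by the exchange symmetry. Thus $\cC$ is
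unique, and for $g>0$ covariance and (\ref{fw}) suffice to identify it.

\head{Covariant integral representation.}
Take AdS$_5$ with the metric $(dx^2-du^2)/u^2$. For $eq=\eps k=0$ the photon
potentials extend to the Maxwell fields
\begin{equation}
A_1=e\,e^{-iqx}\cK_1,\qquad A_2=\eps\,e^{ikx}\cK_2,\qquad
\cK_i=Q_iuK_1(Q_iu),
\end{equation}
where $Q_1=Q$, $Q_2^2=-k^2$, and $K_1$ is the Macdonald function. Longitudinal
potentials extend as pure gauge. We call the field strengths $F_1$ and $F_2$.

The operator extends to a symmetric tensor $\Psi$, whose contraction with a
covector $(\omega_\mu,\omega_u)$ is
\begin{gather}
\Psi=\frac{N+2g}{2g}\,u^{2+2g}\,
{}_0F_1\Big(1+2g;\frac{u^2\partial_{x'}^2}{4}\Big)
\big[O_N^{\mu_1\ldots\mu_N}(x')R_{\mu_1}\cdots R_{\mu_N}\big]_{x'=x},
\label{Psi}\\
R_\mu=2r_\mu(\omega r+\omega_uu)-(r^2-u^2)\omega_\mu,\qquad r=x-x'.\nonumber
\end{gather}
This extension is covariant. Indeed, $bR$ is the contraction of $\omega$ with
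the Killing vector of the special conformal transformation centred at $x'$.
Hence $R$ transforms as a vector field in $x'$, and the bracket is a scalar
primary of dimension $2+2g$. The operator in front maps such a scalar to the
unique solution of the AdS Klein-Gordon equation which is $u^{2+2g}$ times a
series in $u^2$ starting with this scalar \cite{HKLL}.

The following integrals are therefore conformally and gauge invariant:
\begin{align}
V_S&=\int d{\rm vol}\ \Psi^{M_1\ldots M_N}F_1^{AB}\,
\nabla_{M_1}\cdots\nabla_{M_N}F_{2\,AB},\nonumber\\
V_T&=\int d{\rm vol}\ \Psi^{M_1\ldots M_N}F_{1\,M_1}{}^{A}\,
\nabla_{M_3}\cdots\nabla_{M_N}F_{2\,M_2A},\label{V}\\
V_A&=\int \Psi_{M_1}{}^{M_2\ldots M_N}dX^{M_1}\wedge F_1\wedge
\nabla_{M_2}\cdots\nabla_{M_N}F_2 .\nonumber
\end{align}
We drop the momentum delta function produced by the $x$-integration. In an
orthonormal frame $\Psi=O(u^\Delta)$ at small $u$. At large $u$ it grows at most
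as a power times $e^{u|{\rm Im}\sqrt s|}$, while $\cK_1$ decays as $e^{-Qu}$.
The integrals thus converge, without boundary terms, and are analytic in $s$ for
$|{\rm Im}\sqrt s|<Q$. By dominated convergence the limit $k^2\to0$ exists and
amounts to setting $\cK_2=1$.

We need the integrals only at $s=p=0$. Then $n\omega$ is the only nonzero
invariant containing $n$ in (\ref{Psi}), so
$\Psi\propto u^{2j}(n\omega)^N$. To find the constant, take $P=0$ and
$\omega^2=\omega_u=0$, for which $nR=(n\omega)(u^2+|r_\perp|^2)$. The series
gives ${}_2F_1(-N,1;1+2g;1)=2g/(N+2g)$, so the constant is one.

Next, $\nabla_nn=0$ and $\nabla_n=n\partial_x+S$, where
$SF_2=(du\wedge\iota_nF_2+n\wedge\iota_uF_2)/u$ and $S^3F_2=0$. The operator $S$
drops out of $V_T$ and enters $V_A$ at most once. Introduce
\begin{equation}
F(c,c')=(kc)(\eps c')-(\eps c)(kc'),\qquad \varphi=F(n,P),
\end{equation}
the analogous form $E$ built from $(q,e)$, and
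\[
\sigma_0=F(q,e),\qquad \sigma_1=aF(n,e)-(en)F(n,q),\qquad
\sigma_2=(en)(\eps n).
\]
Put $V_L=\frac12[V_S-N(N-1)V_T]$. Then
$V_i=(ia)^{N-2}\int_0^\infty du\,u^{2j-3}{\cal V}_i$ with
\begin{align}
{\cal V}_T={}&\sigma_1\cK_1\cK_2-\sigma_2\cK_1'\cK_2',\nonumber\\
{\cal V}_L={}&-a^2u^2\big[\sigma_0\cK_1\cK_2-(e\eps)\cK_1'\cK_2'\big]
+N(N-1)\sigma_2\cK_1'\cK_2'\nonumber\\
&+Nau\big[E(n,\eps)\cK_1\cK_2'+F(n,e)\cK_1'\cK_2\big],\label{calV}\\
{\cal V}_A={}&au\big([nqe\eps]\cK_1\cK_2'+[nke\eps]\cK_1'\cK_2\big)\nonumber\\
&+(N-1)\big(a[nqe\eps]-(\eps n)[nqek]\big)\cK_1\cK_2.\nonumber
\end{align}

In the forward limit with $Q=1$, the functions $\cK^2$, $\cK'^2$, $2u\cK\cK'$
and $u^2(\cK^2+\cK'^2)$ integrate with the weight $u^{2j-3}$ to
\[
I,\quad \frac{j-1}{j}I,\quad -2(j-1)I,\quad 2j(j-1)I,
\]
where $I=2^{2j-3}\Gamma(j+1)\Gamma^2(j)\Gamma(j-1)/\Gamma(2j)$. In units of
$(ia)^{N-2}I$ this gives
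\begin{gather*}
V_T=a^2(e\eps)-\frac{2j-1}{j}\sigma_2,\qquad
V_A=-(\Delta-1)a[nke\eps],\\
\frac{V_L}{j-1}=2(1+g)a^2(e\eps)+\frac{N(N-1)}{j}\sigma_2 .
\end{gather*}
Comparing with (\ref{fw}) and using uniqueness, we find for $g>0$
\begin{gather}
\cC=-\frac{2^Ni^{2-N}}{I}\times
\begin{cases}
c_1V_T+c_0V_L/(j-1), & N\ \text{even},\\
i\tilde C\,V_A/(\Delta-1), & N\ \text{odd},
\end{cases}\label{CV}\\
c_0=\frac{(2j-1)C_1-jC_2}{\Delta(\Delta-1)},\qquad
c_1=\frac{N(N-1)C_1+2j(1+g)C_2}{\Delta(\Delta-1)}.\label{c01}
\end{gather}

At fixed $C_1,C_2,\tilde C$, the expression (\ref{CV}) has at most a simple pole
at $g=0$. The residue has all the properties listed above and a vanishing
forward limit, so it is zero. Hence (\ref{CV}) is regular at $g=0$, and by
uniqueness its value there is $\cC$. The limits $g\to0$ and $k^2\to0$ commute,
because the second is uniform on a small circle around $g=0$.

\head{Parameterization of the real-photon amplitude.}
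From now on $k^2=0$, and the photon has definite helicity:
$\eps^2=0$ and $[cc'k\eps]=-i\eta F(c,c')$ with $\eta=\pm1$. We write
\begin{gather}
\cC(e)=F(e,P)Z+F(e,n)U+\varphi\,\big[(eP)X+(en)Y\big],\label{par}\\
U=(s+w/2)X+(p+a)Y,\qquad Z=aX+W,\nonumber
\end{gather}
where the expression for $U$ is the condition $\cC(q)=0$. By dimensional
counting,
\begin{gather}
Y=\cN a^{N-2}\hat Y,\qquad X=\frac{\cN a^{N-1}}{w}\hat X,\qquad
W=\frac{\cN a^{N}}{w}\hat W,\nonumber\\
\cN=\frac{2^N\,\Gamma(2j)}{\Gamma(j)\Gamma(j+1)}(-w)^{1-j},
\end{gather}
where the hatted functions depend on $p/a$ and $v$.

Choose $\eps$ and the opposite helicity vector $\bar\eps$ orthogonal to $k$ and
$P$, with $\eps\bar\eps=-1$. Since $(\eps n)(\bar\eps n)=2a(p+va)/w$, the three
helicity amplitudes are
\begin{align}
\cC(\bar\eps)&=\cN a^N\big[\tfrac12\hat W+(1-v)(\hat X+\hat Y)\big],\nonumber\\
\cC(k)&=-\tfrac w2\,\cN(\eps n)a^{N-1}\big[\tfrac12\hat X+\hat Y\big],
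\label{hel}\\
\cC(\eps)&=-\tfrac w2\,\cN(\eps n)^2a^{N-2}\,\hat Y .\nonumber
\end{align}
They correspond to a helicity transfer $\nu=0,1,2$. By invariance under
rotations about the collision axis, each is $(\eps n)^\nu$ times a polynomial in
$a$ and $p$. Hence (\ref{par}) is general, and $Y,X,W$ are polynomials in $a,p$
and power series in $v$.

Their values at $s=p=0$ follow from (\ref{calV}) with $\cK_2=1$. For $Q=1$ the
functions $\cK$, $u\cK'$ and $u^2\cK$ integrate to $I'$, $-2(j-1)I'$ and
$4j(j-1)I'$, where $I'=2^{2j-3}\Gamma(j)\Gamma(j-1)$. We also use
$\sigma_0=-F(e,P)$, $\sigma_1=-aF(e,n)-(en)\varphi$ and
$a[nqe\eps]-(\eps n)[nqek]=i\eta\sigma_1$. For $eq=0$ the result is
\begin{equation}
\cC=\cN a^{N-2}\Big\{c_1\big[aF(e,n)+(en)\varphi\big]-2c_2aF(e,n)
+\frac{4c_3a^2}{w}F(e,P)\Big\},
\end{equation}
where
\begin{equation}\label{c123}
(c_1,c_2,c_3)=
\begin{cases}
(c_1,\ Nc_0,\ jc_0), & N\ \text{even},\\[2pt]
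-\dfrac{\eta\tilde C}{\Delta-1}\,(N-1,\ j-1,\ 0), & N\ \text{odd}.
\end{cases}
\end{equation}
For $eq=0$ one has $wF(e,n)=2[(eP)\varphi+aF(e,P)]$. This brings the expression
to the form (\ref{par}) and gives the boundary conditions
\begin{equation}\label{bc}
\hat Y=c_1,\qquad \hat X=-2c_2,\qquad \hat W=4c_3\qquad (s=p=0).
\end{equation}

\head{Conformal Ward identities for a real photon.}
The field of a real photon, $F_2\propto F\,e^{ikx}$, does not depend on $u$. The
Killing vector $2(bx)(x\partial_x+u\partial_u)-(x^2-u^2)\,b\partial_x$ destroys
this property for generic $b$. It preserves it when $b$ lies in the null plane
$\Pi$ spanned by $k$ and $\eps$. In that case it multiplies both coordinates
$kx$ and $\eps x$ by $2(bx)$, so the Lie derivative of $Fe^{ikx}$ is
$2(bx)(ikx+3)Fe^{ikx}$. Therefore (\ref{WI}) holds directly at $k^2=0$, with
\begin{equation}
K_b^\gamma=-2(k\partial_k+3)\,b\partial_k,\qquad b\in\Pi .
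\end{equation}
Here $k$ varies in $\Pi$ and the form $F$ is kept fixed.

Write $\theta_a=a\partial_a$, etc. On a function $f(a,p,s,w)$ we have
$\partial=n\partial_p+2P\partial_s+2k\partial_w$ and
$\partial_n=k\partial_a+P\partial_p$. With $bk=0$ this gives
\begin{align}
(K_b+K_b^\gamma)f&=-4(bP)D_1f-2(bn)D_2f,\nonumber\\
D_1&=(\theta_s+\theta_p+\Delta-1)\partial_s+(\theta_a+\theta_w+3)\partial_w,\\
D_2&=(\Delta-3-\theta_a)\partial_p-w\partial_a\partial_s
+(\theta_a+\theta_w+3)\partial_a .\nonumber
\end{align}
The tensor structures in (\ref{par}) commute with $K_b^\gamma$. From (\ref{K})
and $F(b,\cdot)=0$, $b\wedge F=0$ we obtain
\begin{align}
[K_b,\varphi]&=2(bn)F(n,\partial_n),\qquad [K_b,F(e,P)]f=0,\nonumber\\
[K_b,F(e,n)]f&=2(bn)\big[F(e,n)\partial_p+2F(e,P)\partial_s\big]f,\nonumber\\
[K_b,eP]f&=2(ek)\big[2(bP)\partial_w+(bn)\partial_a\big]f\nonumber\\
&\quad-2(be)(\theta_p+2\theta_s+\theta_w+\Delta)f,\\
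[K_b,en]f&=2(bn)\big[(en)\partial_p+2(eP)\partial_s+2(ek)\partial_w\big]f
\nonumber\\
&\quad-4(be)(p\partial_s+a\partial_w)f .\nonumber
\end{align}
The products $ek$ and $be$ are eliminated by
\[
(ek)\varphi=aF(e,P)-\tfrac w2F(e,n),\qquad
(be)\varphi=(bn)F(e,P)-(bP)F(e,n).
\]
For $\varphi\ne0$ the eight products of $bP$ or $bn$ with the four structures in
(\ref{par}) are linearly independent. Those containing $\varphi(en)$,
$\varphi(eP)$ and $F(e,P)$ yield
\begin{align}
D_1Y&=0, & (D_2-2\partial_p)Y&=0,\nonumber\\
D_1X&=0, & (D_2-\partial_p)X&=2\partial_sY,\label{sys}
\end{align}
together with $D_1Z=a\partial_wX$ and
\[
D_2Z=2\partial_sU+(\theta_a-\theta_p-2\theta_s-\theta_w-\Delta)X
-2p\,\partial_sY .
\]
We substitute $U$ and $Z$ from (\ref{par}), and use (\ref{sys}),
$(\theta_a+\theta_p)X=(N-1)X$ and $(\theta_s+\theta_w)X=-jX$. The last two
equations become
\begin{equation}\label{sysW}
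D_1W=0,\qquad D_2W=2(w+s)\partial_sX .
\end{equation}

\head{Solution of the Ward identities.}
Each unknown is a series $f=\sum f_{rm}a^{M-r}p^rw^{-\alpha}v^m$ with
$M=N-\nu$. For $Y$, $X$, $W$ one has $(\nu,\alpha)=(2,j-1)$, $(1,j)$, $(0,j)$,
and $\chi\equiv\alpha-M-2$ equals $g$, $g$, $g-1$. The equation $D_1f=0$ reads
\[
(m+1)(r+m+\Delta-1)f_{r,m+1}=(\alpha+m)(\chi+r+m)f_{rm}.
\]
In terms of Pochhammer symbols, and for generic $g$, its solution is
$f_{rm}=f_r(\chi)_{r+m}(\alpha)_m/[m!\,(\Delta-1)_{r+m}]$. The coefficient of
$a^{M-1-r}p^rw^{-\alpha}v^m$ in $(D_2-\nu\partial_p)f$ is then
\[
\frac{(\chi)_{r+m+1}(\alpha)_m}{m!\,(\Delta-1)_{r+m+1}}
\big[(r+1)(2g+r)f_{r+1}-(M-r)(\Delta-1-\alpha+r)f_r\big].
\]
The corresponding coefficients of the two sources are $-2(m+1)Y_{r,m+1}$ and
\[
-2\big[(m+1)X_{r,m+1}-mX_{rm}\big]=-\frac{2j(g+r)}{\Delta-1+r+m}X_{rm}.
\]
The dependence on $m$ is the same on both sides of each equation. We can
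therefore write
\begin{equation}\label{sol}
\begin{pmatrix}\hat Y\\ \hat X\\ \hat W\end{pmatrix}
=\sum_{r,m\ge0}\frac{(g)_r}{(2g)_r}\,
\frac{(p/a)^r\,v^m}{m!\,(\Delta-1)_{r+m}}
\begin{pmatrix}(g)_{r+m}\,(j-1)_m\,{\sf y}_r\\
(g)_{r+m}\,(j)_m\,{\sf x}_r\\
(g)_{r+m-1}\,(j)_m\,{\sf w}_r\end{pmatrix},
\end{equation}
with $(g)_{-1}=1/(g-1)$. The system (\ref{sys}), (\ref{sysW}) reduces to
\begin{align*}
(g+r)(r+1){\sf y}_{r+1}&=(N-2-r)(g+1+r){\sf y}_r,\\
(g+r)\big[(r+1){\sf x}_{r+1}-(N-1-r){\sf x}_r\big]&=-2(j-1){\sf y}_r,\\
(r+1){\sf w}_{r+1}-(N-r){\sf w}_r&=-2j\,{\sf x}_r .
\end{align*}
The unique solution obeying (\ref{bc}) is
\begin{align}
{\sf y}_r&=c_1\Big(1+\frac rg\Big)\binom{N-2}{r},\nonumber\\
{\sf x}_r&=-2c_2\binom{N-1}{r}-\frac{2(j-1)c_1}{g}\binom{N-2}{r-1},\label{yxw}\\
{\sf w}_r&=4(g-1)c_3\binom Nr+4jc_2\binom{N-1}{r-1}
+\frac{2j(j-1)c_1}{g}\binom{N-2}{r-2}.\nonumber
\end{align}
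It extends to all $g\ge0$ by continuity. The sum over $r$ is finite, and each
sum over $m$ is a Gauss hypergeometric function of $v$. This continues the
result to all $s>-Q^2$.

\head{Hadronic matrix elements and the WW relations to all twists.}
For an arbitrary target we write
\begin{equation}
\langle f|O_N(n)|i\rangle=\frac{N!\,(N+1)!}{(2N+1)!}\,(nP)^N
\sum_{J=0}^NB_{NJ}(n).
\end{equation}
The term $B_{NJ}$ has spin $J$ under the rotations of $n$ that leave $P$ fixed.
We denote their Casimir operator, and its eigenvalue $J(J+1)$, by $\cJ$. Since
$s\cJ$ is polynomial in $P$, what follows holds for either sign of $s$.

In the rest frame of $P$ the spin-$J$ term has the form $n_0^{N-J}h_J(\vec n)$,
with $h_J$ a harmonic polynomial. Its traceless extension off the cone is
\[
n_0^{N-J}h_J-\frac{(N-J)(N-J-1)}{4N}\,n^2n_0^{N-J-2}h_J+O(n^4).
\]
Applying $P\partial_n/N$, we see that contracting one index with $P$ multiplies
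this term by $s(N-J)(N+J+1)/[2N^2(nP)]$. We repeat this $r$ times and then
differentiate along the null line $n=k+\sigma\eps$. Up to the common factor
$(w/2)^NN!(N+1)!/(2N+1)!$, taking the matrix element is the substitution
\begin{gather}
\binom{N-\nu}{r}(\eps n)^\nu a^{N-\nu-r}p^r\ \to\
\frac{(N-\nu)!}{N!}\,\pi_rv^r\,(\eps\partial_n)^\nu B_{NJ}\big|_{n=k},
\label{rule}\\
\pi_r=\frac{(J-N)_r(-N-J-1)_r}{r!\,(-N)_r}\quad (r\le N-J),\qquad
\pi_r=0\quad(r>N-J).\nonumber
\end{gather}
Only $J\ge\nu$ contributes. The amplitudes (\ref{hel}) become
\begin{equation}\label{T}
T(\bar\eps)=A_0,\qquad T(k)=-\frac w2(\eps\partial_n)A_1,\qquad
T(\eps)=-\frac w2(\eps\partial_n)^2A_2
\end{equation}
at $n=k$. Here $A_\nu=\sum_{N,J}\cA_\nu B_{NJ}(n)$ and
\begin{gather}
\cA_0=h\big[\tfrac12\hat W+(1-v)(\hat X+\hat Y)\big],\quad
\cA_1=\frac{h\,(\frac12\hat X+\hat Y)}{N},\quad
\cA_2=\frac{h\,\hat Y}{N(N-1)},\nonumber\\
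h=\frac{1}{(Q^2+s)^g}\,\frac{\Gamma(2j)}{\Gamma(j)\Gamma(j+1)}\,
\frac{N!\,(N+1)!}{(2N+1)!}.\label{main}
\end{gather}
In $\cA_\nu$ the series (\ref{sol}) are taken with
$(p/a)^r\to\pi_rv^r/\binom{N-\nu}{r}$. The term $v^l$ of $\cA_\nu/h$ has twist
$2+\nu+2l$.

Eq.~(\ref{main}) expresses all kinematical twists through the DIS coefficients
and anomalous dimensions. For even $N$ its leading terms are
\begin{gather}
\cA_0=hC_1,\qquad
\cA_1=h\,\frac{(1+g)C_1+j(C_2-C_1)}{N(\Delta-1)},\nonumber\\
\cA_2=h\,\frac{N(N-1)C_1+2j(1+g)C_2}{N(N-1)\Delta(\Delta-1)} .
\end{gather}
The first is the known conformal prediction for twist 2 \cite{Mul}. The second
is the WW relation for the twist-3 amplitude to all orders in the coupling, in
the conformal limit.

\head{The Born amplitudes.}
Now let $g\to0$ and $C_1=C_2=\tilde C=1$, so that $h=1$. For odd $N$ we omit the
overall factor $\eta$. Eqs.~(\ref{c01}) and (\ref{c123}) give
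$c_1-2c_2+2c_3=1$, $c_1-c_2=1/(N+1)$ and $c_1=N(N-1)\kappa$, where
\begin{equation}
\kappa=\frac{\lambda+2}{\lambda(\lambda-2)}\quad(N\ \text{even}),\qquad
\kappa=-\frac1\lambda\quad(N\ \text{odd}).
\end{equation}
For $r,l\ge1$ one has $(g)_r/(2g)_r\to1/2$ and
$(g)_l/[g(\Delta-1)_l]\to d_l\equiv(l-1)!/(N+1)_l$. Let ${\sf d}$ be the
operator which multiplies $v^l$ by $d_l$, and put
\[
\theta=v\partial_v,\qquad y=\frac1{1-v},\qquad f=\sum_r r\pi_rv^r .
\]
For $\nu=2,1,0,0$ respectively, the limit of (\ref{sol}) is
\begin{align*}
\hat Y&=c_1\big(1+\tfrac12{\sf d}\,y^Nf\big),\\
\tfrac12\hat X+\hat Y&=c_1-c_2+\tfrac12N\kappa\,
{\sf d}\big[y^N(N-1-\theta)f-Ny^{N+1}f\big],\\
\hat X+\hat Y&=c_1-2c_2+\tfrac12\kappa\,
{\sf d}\big[y^N(N-\theta)(N-1-\theta)f-2Ny^{N+1}(N-\theta)f\big],\\
\tfrac12\hat W&=2c_3(1-v)+\Big(\frac{c_2}{N}-\frac{c_3}{N+1}\Big)\pi_1v
+\frac{\kappa\lambda}{2}\,\frac{{\sf d}}{\theta-1}\big[y^{N+1}(\theta-1)f\big].
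\end{align*}
Since $\pi_1=-(\lambda-\cJ)/N$, the term with $\pi_1$ equals
$-\kappa(\lambda-\cJ)v$ for odd $N$. It vanishes for even $N$.

Define $G=y^Nf$, $H=y^2G$ and $\rho=-{\sf d}G=\sum_{l\ge1}\rho_lv^l$. By
$y^N\theta f=(\theta+N-Ny)G$, the three square brackets are
\[
-(\theta+1)G,\qquad \theta(\theta+1)G-\lambda H,\qquad
(\theta-1)H-v(\theta+N+1)H .
\]
As $(N+l)d_l=(l-1)d_{l-1}$, the operator ${\sf d}/(\theta-1)$ turns the last one
into $(1-v){\sf d}H+\rho_1v$, where $\lambda\rho_1=\lambda-\cJ$. The function
$H$ cancels in $\cA_0$, and we obtain
\begin{align}
\cA_0&=1-v+\frac\kappa2\Big[(-1)^N(\lambda-\cJ)\,v-v(1-v)(v\rho)''\Big],
\nonumber\\
\cA_1&=\frac1\lambda+\frac\kappa2\,(v\rho)',\qquad\qquad
\cA_2=\kappa\Big(1-\frac\rho2\Big).\label{born}
\end{align}

It remains to find $\rho$. For $J=N$ it is zero. For $J<N$ we shift $N$ and $J$
by the same small $\delta$. The polynomial
$f=\pi_1v\,{}_2F_1(J-N+1,-N-J;1-N;v)$ is continuous at $\delta=0$, and Euler's
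transformation gives $G=\pi_1v\,{}_2F_1(-J,J+1;1-N;v)$. Thus
\begin{equation}\label{rhol}
\rho_l=(\lambda-\cJ)\frac{\{\cJ\}_{l-1}}{\{\lambda\}_l},\qquad
\{x\}_l\equiv\prod_{i=0}^{l-1}\big(x-i(i+1)\big).
\end{equation}
For $l\le N$ one may put $\delta=0$. For $l>N$ the numerator and the denominator
both vanish linearly in $\delta$, and the limit follows from
$\{\lambda\}_l=\Gamma(N+l+1)/\Gamma(N-l+1)$ and the same formula for $J$. The
result is
\begin{align}
\rho={}&(\lambda-\cJ)\sum_{l=1}^{J+1}\frac{\{\cJ\}_{l-1}}{\{\lambda\}_l}\,v^l
-(-1)^{N-J}\frac{(N-J)!\,(N+J+1)!}{(2N+1)!}\nonumber\\
&\times v^{N+1}\,{}_2F_1(N-J,N+J+1;2N+2;v).\label{rho}
\end{align}

The coefficients in the finite sum are positive. They add up to one, because
$\rho_l=\{\cJ\}_{l-1}/\{\lambda\}_{l-1}-\{\cJ\}_l/\{\lambda\}_l$. The
coefficients of the second term have a common sign, and by Gauss's formula their
moduli also add up to one. Hence, for all $J<N$,
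\begin{equation}\label{bound}
|\rho_l|\le1,\qquad \sum_l|\rho_l|=2 .
\end{equation}

\head{$\gamma^*\gamma\to\pi\pi$ process.}
With the Wilson line implied, the twist-2 distribution is defined by
\begin{equation}\label{GDA}
\sum_qe_q^2\langle f|\bar\psi(\sigma n)\hat n\psi(0)|i\rangle
=(nP)\int dz\,e^{i\sigma z(nP)}\,\Phi(z,n).
\end{equation}
Our normalization of $B_{NJ}$ corresponds to
\[
\Phi=\sum_{N,J}\Phi_N(z)B_{NJ},\qquad
\Phi_N=2z\bar z\,C^{3/2}_{N-1}(2z-1),\qquad \bar z=1-z .
\]
For two pions only even $N$ and $J$ contribute, and
$B_{NJ}=b_{NJ}(s)P_J(\cos\vartheta)$, where $\vartheta$ is the centre-of-mass
angle. Let $D$ be the difference of the pion momenta and $\zeta=nD/nP$. Up to
terms proportional to $q'^\nu$, Eq.~(\ref{T}) is equivalent to
\begin{align}
T^{\mu\nu}=-g_\perp^{\mu\nu}A_0+\frac{2}{Q^2+s}\Big[&
\big(q+2(1-v)q'\big)^\mu D_\perp^\nu\,\partial_\zeta A_1\nonumber\\
&+\big(D_\perp^\mu D_\perp^\nu-\tfrac12g_\perp^{\mu\nu}D_\perp^2\big)
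\partial_\zeta^2A_2\Big].\label{pipi}
\end{align}
At $v=0$, the moments (\ref{tab}) below give
$A_1=-\int dz\,\Phi\ln\bar z/z$. This is the twist-3 amplitude of
\cite{KM01,AT}. The twist-4 terms reproduce Eq.~(33) of \cite{LPS}.

The twist expansion of the Born amplitude (\ref{pipi}) converges for all
$|v|<1$, and so for all $s>0$ and $Q^2>0$, provided that
$\sum|b_{NJ}|<\infty$. This is just the condition of absolute convergence of the
twist-2 series. Indeed, for $l\ge2$ the coefficient of $v^l$ in $\cA_0$ is
\begin{equation}
\tfrac12\kappa\,l\,\big[(l-1)\rho_{l-1}-(l+1)\rho_l\big],
\end{equation}
and by (\ref{bound}) its modulus is at most $\kappa l^2$. For $l=0,1$ it is at
most one. The coefficients in $\cA_1$ and $\cA_2$ are at most $\kappa(l+1)$. The
angular factors obey $|P_J|\le1$, $|\sin\vartheta\,P_J'|\le\lambda/2$ and
$|\sin^2\vartheta\,P_J''|\le2\lambda$, while $\kappa\lambda\le2$. After the
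overall kinematical factors are removed, the coefficient of $v^l$ in each
amplitude is therefore bounded by a numerical constant times
$(l+1)^2\sum|b_{NJ}|$.

As an example take $N=2$, the quark energy-momentum tensor. Its $D$-wave has
exactly $\cA_0=Q^2/(Q^2+s)$, $\cA_1=1/6$ and $\cA_2=1/3$. For its $S$-wave,
\begin{equation}
\cA_0=1-v+\frac{2}{v^2}\big[v(2-v)+2(1-v)\ln(1-v)\big]
=1-\frac v3+\frac{v^2}{3}+\frac{v^3}{5}+\ldots
\end{equation}
The branch point at $v=1$ shows that the radius of convergence cannot be
improved.

\head{DVCS process.}
For a generalized parton distribution, $z=(\xi-x)/2\xi$ in (\ref{GDA}) is not
confined to $[0,1]$. As at twist 2, one needs kernels $R(z)$ with prescribed
moments $\langle R\rangle=\int_0^1dz\,\Phi_NR$, to be continued with
$\xi\to\xi-i0$. For $N$ of either parity,
\begin{gather}
\Big\langle\frac1{\bar z}\Big\rangle=1,\qquad
\Big\langle-\frac{\ln\bar z}{z}\Big\rangle=\frac1\lambda,\qquad
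\Big\langle\frac{\Li(1)-\Li(z)}{\bar z}+\frac{\ln\bar z}{z}\Big\rangle
=\frac1{\lambda^2},\nonumber\\
\Big\langle-\frac{2\,C^{3/2}_{i-1}(2z-1)}{i(i+1)}\ln\bar z\Big\rangle
=\frac1{\lambda-i(i+1)}\qquad(1\le i<N),\label{tab}\\
\Big\langle\frac{\Li(z)}{3}+\frac{\bar z\ln\bar z}{6z}\Big\rangle
=\frac1{(\lambda-2)^2}\qquad(N\ge2).\nonumber
\end{gather}
The first formula is elementary. For the others put $\Lambda R=-(z\bar zR)''$.
The Gegenbauer equation gives $\langle\Lambda R\rangle=\lambda\langle R\rangle$,
and polynomials of degree below $N-1$ have zero moments. It then suffices to use
\begin{gather*}
\Lambda\frac{\ln\bar z}{z}=-\frac1{\bar z},\qquad
\Lambda\frac{\Li(1)-\Li(z)}{\bar z}=\frac1{\bar z}-\frac{\ln\bar z}{z},\\
\big(\Lambda-i(i+1)\big)\,C^{3/2}_{i-1}\ln\bar z=-\frac{i(i+1)}{2\bar z}
+\text{a polynomial of degree}\le i-1,\\
(\Lambda-2)\Li(z)=\frac{\ln\bar z}{z}-3\ln\bar z-1 .
\end{gather*}

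By (\ref{born}) and (\ref{rhol}), for $N\ge\max(l,2)$ the coefficient of $v^l$
in $\cA_\nu$ is a polynomial in $\cJ$. Its coefficients are rational in
$\lambda$ and bounded at infinity. They have at most double poles at
$\lambda=0,2$ and simple poles at $\lambda=i(i+1)$, $2\le i<l$. Partial
fractions and (\ref{tab}) therefore give the coefficient functions of any twist.
For the finitely many smaller $N$, the moment of the kernel is to be replaced by
the exact value from (\ref{rho}). In particular, no function beyond the
dilogarithm ever appears. This cancellation was observed up to twist 6 in
\cite{BJM22,BJM25}.

For a spinless target of mass $m$ one has $\zeta=-1/\xi$ and
$\cJ=\partial_\zeta(\zeta^2-1+4m^2/t)\partial_\zeta$. For the nucleon, $\cJ$ and
$\eps\partial_n$ also act on the vector $n$ in the spinor bilinears.

We can now compare with the twist-6 calculation \cite{BJM25}. For $N\ge2$,
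Eq.~(\ref{born}) gives
\begin{align}
\cA_0={}&1-v\Big[\frac12-\frac1\lambda+\frac{\lambda+2}{2\lambda^2}\cJ\Big]
+\kappa v^2\Big[1-\frac{4\cJ}{\lambda}
+\frac{3\cJ(\cJ-2)}{\lambda(\lambda-2)}\Big]+\ldots,\nonumber\\
\cA_1={}&\frac1\lambda+\kappa v\Big(1-\frac\cJ\lambda\Big)+\ldots,\qquad
\cA_2=\kappa-\frac{\kappa v}{2}\Big(1-\frac\cJ\lambda\Big)+\ldots\label{six}
\end{align}
In the notation of that paper, $\hat t=-2v$,
$D_\xi|\hat P_\perp|^2D_\xi=2v\cJ$ and
$D_\xi^2|\hat P_\perp|^4D_\xi^2=4v^2\cJ(\cJ-2)$. By (\ref{tab}), its kernels
$T_1,T_{10},T_{11},T_V,T_A,T_2,T_3$ have the moments
\[
\frac{-1}{\lambda-2},\quad \frac{-1}{\lambda},\quad -\kappa_+,\quad
\frac{\kappa_+}{\lambda},\quad \frac1{\lambda^2},\quad
-\frac{\lambda+2}{2\lambda^2},\quad \frac{-6\kappa_+}{\lambda(\lambda-2)},
\]
where $\kappa_+$ is the expression for $\kappa$ at even $N$, and
$T_{00}=T_{10}-T_1$. With these substitutions, the terms with $E$ and
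$\tilde E$ in all three helicity amplitudes of \cite{BJM25} turn into
(\ref{six}), up to the normalization of each invariant amplitude. The extra
constant $3/2$ in their twist-6 term with $\tilde E$ affects only $N=1$. It is
reproduced by the second term of (\ref{rho}).

The first term beyond that accuracy, of twist 7, is $\frac32\kappa\rho_2v^2$ in
$\cA_1$. For the $C$-even vector distribution it reads
\begin{align}
A_1^{\rm tw\,7}&=\frac{v^2}{4}\Big\{\cJ\!\int dz\,\Phi\,
\Big[4\Li(z)-\frac{\bar z}{z}\ln\bar z\Big]+\cJ^2\!\int dz\,\Phi\,T_3\Big\},\\
T_3&=\frac{2z+1}{\bar z}\big[\Li(z)-\Li(1)\big]
-\frac12\Big(7-\frac1z\Big)\ln\bar z .\nonumber
\end{align}

\head{Conclusions.}
The special conformal transformations along the null plane of a polarized real
photon lead to a triangular system of equations for the two-photon amplitude.
Its solution (\ref{sol}), (\ref{main}) gives the complete contribution of each
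vector or axial twist-2 operator and its total derivatives, for any target and
any anomalous dimension. At Born level it reduces to (\ref{born}), (\ref{rho}).
These formulas provide the DVCS coefficient functions of every twist and a
convergent sum for $\gamma^*\gamma\to\pi\pi$.

Genuine higher twists and gluon transversity belong to other conformal families
and are not included. Beyond the Born approximation the result is given operator
by operator in the conformal scheme. There we have not calculated the
$\beta$-function terms, studied the sum over $N$, or made the conversion to the
$\overline{\rm MS}$ scheme needed for a comparison with \cite{KM03}. For DVCS we
make no claim about the convergence of the twist expansion after the summation
over $N$.

\end{document}
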